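\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Geometric composition and adapted almost complex structures]{Geometric composition in Floer cohomology and adapted almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wehrheim--Woodward theorem on embedded composition of exact or monotone Lagrangian correspondences, by choosing an almost complex structure for which the two Floer differentials count the same curves.
\end{abstract}

\maketitle

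\section{Introduction}

Weinstein \cite{We} proposed to treat a Lagrangian submanifold $L_{01}\subset M_0^-\times M_1$ as a morphism, or \emph{Lagrangian correspondence}, between the symplectic manifolds $M_0$ and $M_1$. The minus sign reverses the symplectic form. The \emph{geometric composition} $L_{01}\circ L_{12}$ with a second correspondence $L_{12}\subset M_1^-\times M_2$ is the image of the projection
$$
(L_{01}\times L_{12})\cap(M_0\times\Delta_{M_1}\times M_2)\longrightarrow M_0^-\times M_2 .
$$
When the intersection is transverse, this projection is a Lagrangian immersion. When it is also injective, the composition is called \emph{embedded}. Wehrheim and Woodward showed that embedded composition preserves Floer cohomology, and built their symplectic $2$-category \cite{WWf} on this fact. Our aim is a simpler proof of their theorem. As in their paper, coefficients are in $\Z_2$.

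\begin{theorem}[Wehrheim--Woodward \cite{WW}]\label{main}
Let each of $M_0,M_1,M_2$ be a symplectic manifold that is compact or has bounded geometry in the sense of \cite[Chapter 7]{Se} (see Remark~\ref{noncompact}). Consider compact Lagrangians
$$
L_0\subset M_0,\quad L_{01}\subset M_0^-\times M_1,\quad L_{12}\subset M_1^-\times M_2,\quad L_2\subset M_2^-
$$
with $L_{01}\circ L_{12}$ embedded, and assume the following.
\begin{enumerate}
\item[(a)] There is $\tau\ge0$ such that $2\int z^*\omega=\tau\,\mu(z)$ for every annulus $z:S^1\times[0,1]\to M_0\times M_1^-\times M_2$ with boundary circles on $L_0\times L_{12}$ and $L_{01}\times L_2$ respectively. Here $\mu(z)$ is the difference of the Maslov indices of the two boundary loops in a trivialization over the annulus.
\item[(b)] No such annulus has $\mu(z)=1$.
\item[(c)] The minimal Maslov indices of disks on $L_0,L_{01},L_{12},L_2$ are all at least $3$.
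\end{enumerate}
Then both groups below are defined, and the canonical bijection of generators $(x_0,x_1,x_2)\mapsto(x_0,x_2)$ induces an isomorphism
$$
HF(L_0\times L_{12},L_{01}\times L_2)\overset{\sim}{\longrightarrow}HF(L_0\times L_2,L_{01}\circ L_{12}).
$$
\end{theorem}

The conclusion has the same meaning as in \cite{WW}. The left side can be computed from triples of strips of any widths, and for suitable widths and almost complex structures the bijection of generators is an isomorphism of complexes.

Two methods of proof are known. In \cite{WW} the almost complex structure is a product, and the width $\delta$ of the strip in $M_1$ tends to zero. A trajectory for the composed correspondence is then an approximate solution for small $\delta$. Correcting it, and showing that every solution arises this way, takes Sobolev, elliptic, quadratic and exponential decay estimates that are uniform in $\delta$. This analysis has been developed further in \cite{Bo,BW,BW2}. Lekili and Lipyanskiy \cite{LL} keep the widths fixed and count quilts with an extra Y-shaped end, an approach that \cite[Remark 3.5.8]{Weh} attributes to Schwarz. The new end is of Morse--Bott type, so one needs weighted Fredholm theory and control of breaking there. The resulting chain map agrees with the bijection of generators up to a nilpotent term. Wrapped and unobstructed immersed versions of the theory are due to Gao \cite{Ga} and Fukaya \cite{Fu}.

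We use a thin strip, but give up the product almost complex structure on it. After folding, the thin strip runs between two submanifolds. Near their intersection these are the real and imaginary parts of a complexified Euclidean vector bundle. We choose the almost complex structure so that the zero section, the bundle projection and the fibrewise quadratic form $\xi\cdot\xi$ are holomorphic. Each of the three supplies one step of the proof.
\begin{itemize}
\item The zero section lifts trajectories for $L_{01}\circ L_{12}$ to exact solutions.
\item The quadratic form is real on both edges of the thin strip. By the maximum principle, any solution whose thin strip stays in the local model is a lift. The same argument shows that the lifts are regular.
\item The projection turns a solution into an ordinary holomorphic strip wherever the thin strip is in the model. Ordinary Gromov compactness then shows that, for small $\delta$, the thin strip of a solution of index at most one never leaves the model.
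\end{itemize}
There is no adiabatic implicit function theorem and no Morse--Bott end. The only estimate applied to a shrinking strip is the usual mean value inequality. The auxiliary bijection of moduli spaces for product structures, \cite[Theorem 2.2.2]{WW}, is neither used nor reproved.

Several ingredients are borrowed. The thin strip, the folding, the mean value inequality at scale $\delta$, and the use of (a) and (b) to forbid any loss of energy all come from \cite{WW}. The nilpotence argument in Lemma~\ref{continuation} is the one that \cite{LL} applies to the Y-map. Non-product structures near a seam were used for transversality in \cite{Pe2,LL}; see also the introduction of \cite{WWc}. The form $\xi\cdot\xi$ is the local model for the Morse--Bott Lefschetz fibrations of \cite{SS,Pe}, and controlling curves by projecting them to $\C$ is a familiar device in Picard--Lefschetz theory \cite{Se}. To our knowledge, the use of this model to make the two moduli spaces equal is new.

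\section{Floer complexes for monotone correspondences}

This section sets up the complexes and reduces Theorem~\ref{main} to a statement about moduli spaces. Write
\begin{align*}
N&=M_0\times M_1^-\times M_2, & P&=L_0\times L_{12}, & P'&=L_{01}\times L_2,\\
A&=M_0\times M_2^-, & K&=L_0\times L_2, & L&=L_{01}\circ L_{12}.
\end{align*}
We may assume that $K$ is transverse to $L$. Indeed, take finitely many compactly supported Hamiltonians on $M_0$ and $M_2$ whose vector fields span the tangent spaces along $L_0$ and $L_2$. By Sard's theorem, moving $L_0$ and $L_2$ by a generic small linear combination achieves transversality. This changes neither the hypotheses nor the groups. Since the composition is embedded, $TP\cap TP'\cong TK\cap TL=0$ at corresponding points. So $P$ is transverse to $P'$, and we identify $P\cap P'$ and $K\cap L$ with one finite set $\cI$.

\subsection{Standard analysis and the index gap}\label{sec:standard}

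Fix a compatible almost complex structure $I_j$ on each $M_j$; in the noncompact case it is the one given by bounded geometry. On any product of the manifolds $M_j^{\pm}$, the product of the $\pm I_j$ is called the \emph{split} structure. All almost complex structures below are tame, are compatible at the points of $\cI$, and are split outside a compact set. The energy $E$ is the symplectic area, which for holomorphic maps is uniformly comparable to the Dirichlet integral. A \emph{trajectory} in $A$ is a finite energy solution $w:\R\times[0,1]\to A$ of
\begin{equation}\label{floer}
\pd_sw+J_t(w)\pd_tw=0,\qquad w(s,0)\in K,\qquad w(s,1)\in L .
\end{equation}
Trajectories in $N$ with boundary on $(P,P')$ are defined likewise. We use the following standard results.

\begin{enumerate}
\item[(S1)] \emph{Mean value inequality} \cite[Lemma 4.3.1]{MS}. Given an almost complex structure and a Lagrangian, there are $\eps_0,c_0>0$ with this property. Let $g$ be holomorphic on the set of points of the closed upper half plane within distance $r$ of one of its points $\zeta$, and let $g$ map real points to the Lagrangian. If $E(g)<\eps_0$, then $r^2|dg(\zeta)|^2\le c_0E(g)$.

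\item[(S2)] \emph{Compactness and removal of singularities} \cite[Theorems 4.6.1, 4.1.2]{MS}. Let $\Omega$ be the complement of a finite set in $I\times[0,1]$, where $I\subset\R$ is an open interval. Take solutions of \eqref{floer} of bounded energy whose domains eventually contain each compact subset of $\Omega$. Then a subsequence converges in $C^\infty_{\rm loc}$ away from a finite subset of $\Omega$, which is empty if the energies tend to zero. The limit extends to a finite energy solution on $I\times[0,1]$.

\item[(S3)] \emph{Floer theory on a fixed domain} \cite{Fl,Fl2,Oh,WWq}. Fix a strip or quilted strip, with data that are translation invariant for large $|s|$. Finite energy solutions converge exponentially to intersection points at both ends. Their linearized operators $W^{1,p}\to L^p$, $p>2$, are Fredholm, and for a strip the index is the Maslov--Viterbo index. A sequence of solutions with fixed limits and bounded energy subconverges, up to bubbling, to a broken solution with those limits. Bubbling loses energy; without it, energy and index are preserved. A once-broken solution with regular isolated pieces corresponds to exactly one end of a one-dimensional moduli space.
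\end{enumerate}
Tameness suffices for these results; see \cite{MS}, and \cite[Appendix D]{dSRS} for the behaviour at the ends. Compatibility at $\cI$ keeps the asymptotic operators self-adjoint.

\begin{remark}\label{noncompact}
Bounded geometry serves only to make this standard theory available. In \cite[Chapter 7]{Se}, $M_j$ is the interior of a compact manifold with corners, and a connected $I_j$-holomorphic curve cannot touch the boundary without lying in it. The constants above are uniform because the closure is compact. If the $M_j$-component of a limit of solutions touched $\pd M_j$, it would be $\pm I_j$-holomorphic near each such point, as our structures are split there. It would then lie in $\pd M_j$, contrary to its boundary conditions. The proof applies equally to the other noncompact manifolds admitted in \cite{WW}, such as cotangent bundles and manifolds with convex ends. There the uniform mean value inequality and removal of singularities are standing assumptions, and we alter the split structure only on compact sets.
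\end{remark}

Assumptions (a) and (b) enter through the next lemma.

\begin{lemma}[Index gap]\label{gap}
Consider two possibly broken strips in $N$ with boundary on $(P,P')$ and the same limits. Let $E,E'$ be their areas and $k,k'$ their Maslov--Viterbo indices. Then $2(E-E')=\tau(k-k')$. If $E>E'$, then $k\ge k'+2$.
\end{lemma}

\begin{proof}
The first strip followed by the reverse of the second is an annulus of area $E-E'$ and Maslov index $k-k'$, so (a) gives the identity. If $E>E'$, then $k-k'$ is positive, and it is not $1$ by (b).
\end{proof}

Call translation invariant data \emph{regular} if every trajectory of index at most $1$ has surjective linearized operator. Nonconstant trajectories then have index at least $1$, and constant ones have index $0$. Whenever the conclusion of Lemma~\ref{gap} is available, trajectories of index $1$ therefore have bounded energy and can neither bubble nor break. So they are finite in number up to translation, and counting them defines an endomorphism of $\Z_2^{\cI}$.

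Generic $t$-dependent compatible structures on $N$ and $A$ are regular in all indices, and it is enough to perturb for $t\in[\frac13,\frac23]$ \cite{FHS,Oh}. Fix such structures $J^N_t$ and $J_t$, with $J_t=\bar J$ independent of $t$ for $t\ge\frac23$. Let $\pd_N$ be the operator defined by $J^N$.

By Oh's formula \cite{Oh}, $\pd_N^2x=(n_P+n_{P'})x$. Here $n_P$ and $n_{P'}$ count holomorphic disks of Maslov index $2$ through a generic point of the components of $P$ and $P'$ that contain $x$, and they do not depend on the almost complex structure. For the split structure there are no such disks: each nonconstant factor has positive Maslov index by (a), hence index at least $3$ by (c). Thus $\pd_N^2=0$, and the cohomology of $\pd_N$ is $HF(P,P')$.

\subsection{Folded quilts}

Put $X=A\times M_1^-\times M_1$, let $\Delta\subset M_1^-\times M_1$ be the diagonal, and define
\begin{align*}
C&=A\times\Delta\subset X,\\
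\Lambda&=\{(x_0,x_2,x_1,x_1')\mid (x_0,x_1)\in L_{01},\ (x_1',x_2)\in L_{12}\}\subset X,\\
\Gamma&=\{(a,(a,b))\mid a\in A,\ b\in\Delta\}\subset A^-\times X .
\end{align*}
Then $C$ is coisotropic, and $\Lambda$ and $\Gamma$ are Lagrangian. Embeddedness says that $\Lambda$ is transverse to $C$ and that $\tilde L=\Lambda\cap C$ is the graph of a smooth map $\ell:L\to\Delta$.

For $0<\delta\le\frac12$, a \emph{$\delta$-quilt} is a pair of maps $u:\R\times[0,1-\delta]\to A$ and $v:\R\times[1-\delta,1]\to X$ with
$$
u(s,0)\in K,\qquad (u,v)(s,1-\delta)\in\Gamma,\qquad v(s,1)\in\Lambda .
$$
It \emph{unfolds} to a piecewise smooth strip $z=(z_0,z_1,z_2)$ in $N$ with boundary on $(P,P')$ and the same area. Namely, $u$ and the $A$-component of $v$ join to form $(z_0(s,t),z_2(s,1-t))$, and the other component of $v(s,1-\delta+2\delta r)$ is $(z_1(s,\frac12+r),z_1(s,\frac12-r))$ for $0\le r\le\frac12$.

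Given an almost complex structure $\hat J$ on $X$, a \emph{$\delta$-trajectory} is a $\delta$-quilt of finite energy in which $u$ is $J_t$-holomorphic and $v$ is $\hat J$-holomorphic. For $\delta=\frac12$ and split structures this is the same as a trajectory in $N$. The index of a $\delta$-trajectory is the Maslov--Viterbo index of its unfolding. To see this, deform $\delta$ to $\frac12$ and the structures to the split ones. The asymptotic operators stay self-adjoint with kernel $TP\cap TP'=0$, so the index does not change. Hence Lemma~\ref{gap} applies to $\delta$-trajectories, even of different widths, and regular data $(\delta,J,\hat J)$ define an operator $\pd_\delta$ on $\Z_2^\cI$.

Any such data compute the left side of Theorem~\ref{main}. This is the usual independence of widths and almost complex structures \cite[Section 5.3]{WWg}. We include the argument because our structures are not products.

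\begin{lemma}\label{continuation}
For regular $(\delta,J,\hat J)$, continuation gives an invertible map $\Psi$ with $\Psi\pd_N=\pd_\delta\Psi$. In particular $\pd_\delta^2=0$, and $\pd_\delta$ computes $HF(P,P')$.
\end{lemma}

\begin{proof}
The continuation problem is the following. Over $s<1$ the unknown is a strip $z$ in $N$, holomorphic for a family of structures that equals $J^N_t$ for $s\le-2$ and is split for $s\ge0$. Over $s>0$ the unknown is a holomorphic $\frac12$-quilt. It must unfold to $z$ over $0<s<1$, where all structures are split and the two equations agree. For $s\ge1$ the domain has the conformal structure of $ds^2+\rho(s,t)^2dt^2$, where $\rho>0$ equals $1$ near $s=1$ and near $t=0,\frac12,1$. For $s\ge2$ we let $\rho$ and the structures on $A$ and $X$ be independent of $s$ and, in the coordinate $\int_0^t\rho$, give the data $(\delta,J,\hat J)$. The deformation used above shows that Lemma~\ref{gap} applies to solutions.

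By unique continuation, a nonconstant solution has $dz\ne0$ on a dense subset of $(-2,-1)\times(0,1)$. A generic $(s,t)$-dependent perturbation there makes all nonconstant solutions regular, by the usual Sard--Smale argument. Constant solutions have index $0$ and are regular too. Indeed, an element of the kernel is a decaying holomorphic map into symplectic vector spaces with linear Lagrangian boundary and seam conditions. It has zero energy by Stokes' theorem, so it vanishes.

All broken solutions now have index at least $0$, so Lemma~\ref{gap} excludes bubbling in index at most $1$. By (S3), the count of index $0$ solutions defines a map $\Psi$ with $\Psi\pd_N=\pd_\delta\Psi$. Write $\Psi=\mathrm{id}+\Psi'$, where $\Psi'$ counts the nonconstant solutions. A chain of these that returned to its starting point would have positive area and index $0$, contradicting Lemma~\ref{gap}. Since $\cI$ is finite, $\Psi'$ is nilpotent and $\Psi$ is invertible.
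\end{proof}

We are now free to choose $\hat J$ and $\delta$. Section~\ref{sec:equal} proves the following.

\begin{theorem}\label{moduli}
Assume (a) and (b). Then the pair $(K,L)$ satisfies the analogues of (a) and (b). Moreover, there is a structure $\hat J$ such that, for all small $\delta>0$, the data $(\delta,J,\hat J)$ are regular and the trajectories of index $1$ in $A$ are in bijection with the $\delta$-trajectories of index $1$. The bijection preserves limits and commutes with translation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{moduli}, the pair $(K,L)$ is monotone and its Floer operator $\pd_A$ is defined. For small $\delta$ the canonical bijection of generators identifies $\pd_\delta$ with $\pd_A$. By Lemma~\ref{continuation}, $\pd_\delta$ is a differential that computes $HF(P,P')$. Hence $\pd_A^2=0$, and the bijection is an isomorphism of complexes inducing $HF(P,P')\cong HF(K,L)$.
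\end{proof}

\section{Equality of moduli spaces for an adapted structure}\label{sec:equal}

We first construct $\hat J$ on a neighbourhood $W$ of $\tilde L$. Then we find all $\delta$-trajectories whose thin strip $v$ lies in $W$. Finally we show that there are no others of index at most $1$. Throughout, $\delta\le\frac16$, so that $J_t=\bar J$ for $t\ge1-2\delta$.

\subsection{Local model}

For a Euclidean vector bundle $F$, write $F_\C=F\oplus iF$ and let $\pi$ be the projection of $F_\C$ to the base. The fibres carry the symplectic form $\omega_F(q+ip,q'+ip')=\langle q,p'\rangle-\langle p,q'\rangle$.

\begin{lemma}\label{model}
There is a Euclidean vector bundle $F$ over a neighbourhood of $L$ in $A$, and a diffeomorphism from a neighbourhood $W\subset X$ of $\tilde L$ to an open subset of $F_\C$, under which:
\begin{enumerate}
\item[(i)] $C\cap W=F\cap W$, and on this set $\pi$ is the projection $A\times\Delta\to A$;
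\item[(ii)] $\Lambda\cap W=(iF|_L)\cap W$;
\item[(iii)] $\tilde L$ is the zero section over $L$, and at its points $\omega_X=\omega_A\oplus\omega_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\ell$ smoothly to a neighbourhood of $L$, and put $\sigma(a)=(a,\ell(a))\in C$. Since $\Delta$ is Lagrangian, $\sigma^*\omega_X=\omega_A$. So $H=\operatorname{im}d\sigma$ is symplectic and $TX=H\oplus H^\omega$ along $\sigma$. Choose a metric on $\Delta$ and let $F=\ell^*T\Delta$. Along $\sigma$ we have $F=TC^\omega$, and this is a Lagrangian subbundle of $H^\omega$.

Along $\tilde L$, the bundle $T\tilde L$ is Lagrangian in $H$ and lies in $T\Lambda$. Hence $T\Lambda\subset T\tilde L^\omega=T\tilde L\oplus H^\omega$, and so $T\Lambda=T\tilde L\oplus V$ with $V$ Lagrangian in $H^\omega$. Transversality gives $V\cap F\subset(T\Lambda+TC)^\omega=0$. There is thus a unique isomorphism $\kappa:F|_L\to V$ with $\omega_X(q,\kappa p)=\langle q,p\rangle$.

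The map $\phi(a,q)=(a,\exp_{\ell(a)}q)$ from $F$ parametrizes $C$ near $\tilde L$. Extend $\kappa$ to a smooth family of linear maps $\kappa_{a,q}:F_a\to T_{\phi(a,q)}X$. Using a metric on $X$ for which $\Lambda$ is totally geodesic, set
$$
\Phi(a,q+ip)=\exp_{\phi(a,q)}(\kappa_{a,q}\,p).
$$
On the zero section over $L$, the map $\Phi$ is injective and its derivative is $(\dot a,q+ip)\mapsto d\sigma(\dot a)+q+\kappa p$. This is a symplectic isomorphism. So $\Phi$ is a diffeomorphism near that compact set, and (iii) holds. By construction $\Phi$ maps $F$ into $C$, preserving the projection to $A$, and maps $iF|_L$ into $\Lambda$. In both cases the dimensions agree, so (i) and (ii) hold on a small enough neighbourhood.
\end{proof}

Choose a metric connection $\nabla$ on $F$ and extend it complex linearly to $F_\C$. Define $\hat J$ on $W$ to be $\bar J$ on the horizontal spaces and $i$ on the fibres. By (iii), $\hat J$ is compatible with $\omega_X$ along $\tilde L$, and hence tame nearby. The space of tame structures on a symplectic vector space is contractible. So after shrinking $W$ we may extend $\hat J$ to a tame structure on $X$ that is split outside a compact set. We may also assume that $d\pi$ is bounded on $W$. From now on $W$ and $\hat J$ are fixed; neither depends on $\delta$.

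A map $v$ into $W$ is a pair $(a,\xi)$, where $a=\pi\circ v$ and $\xi$ is a section of $a^*F_\C$. Wherever the thin strip of a $\delta$-trajectory $(u,v)$ lies in $W$, its equation and boundary conditions read
\begin{align}
\pd_sa+\bar J(a)\pd_ta&=0, & a|_{t=1-\delta}&=u|_{t=1-\delta}, & a|_{t=1}&\in L,\label{base}\\
\nabla_s\xi+i\nabla_t\xi&=0, & \xi|_{t=1-\delta}&\in F, & \xi|_{t=1}&\in iF.\label{fibre}
\end{align}
By \eqref{base}, the maps $u$ and $a$ join to a continuous, piecewise smooth solution of \eqref{floer}. It is smooth by elliptic regularity. We call it the \emph{projection} of $(u,v)$.

\subsection{Rigidity}

The map $\sigma$ is the zero section of $F_\C$. Let $U=\sigma^{-1}(W)$, an open neighbourhood of $L$. If a strip $w$ with boundary on $(K,L)$ maps $\R\times[1-\delta,1]$ into $U$, its \emph{lift} is the $\delta$-quilt
$$
\tilde w=\bigl(w|_{t\le1-\delta},\ \sigma\circ w|_{t\ge1-\delta}\bigr).
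$$
Any given trajectory has a lift for all small $\delta$, because it extends continuously to $[-\infty,\infty]\times[0,1]$.

\begin{proposition}\label{rigid}
The map $w\mapsto\tilde w$ is a bijection from the trajectories in $A$ that have a lift to the $\delta$-trajectories whose thin strip lies in $W$. It preserves limits, energy, index and surjectivity of the linearized operator.
\end{proposition}

Both the nonlinear and the linear assertions come from one observation.

\begin{lemma}\label{vanish}
Let $G$ be a Euclidean vector bundle with a metric connection over $\R\times[t_0,t_1]$. Let $\xi$ be a smooth section of $G_\C$ such that
$$
\nabla_s\xi+i\nabla_t\xi=0,\qquad\xi|_{t=t_0}\in G,\qquad\xi|_{t=t_1}\in iG,
$$
and $|\xi|\to0$ uniformly as $|s|\to\infty$. Then $\xi=0$.
\end{lemma}

\begin{proof}
Write $\xi=q+ip$ and consider the function
$$
f=\xi\cdot\xi=|q|^2-|p|^2+2i\langle q,p\rangle .
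$$
The dot is the complex bilinear extension of the metric, which is parallel. Hence $\pd_sf+i\pd_tf=2\,\xi\cdot(\nabla_s\xi+i\nabla_t\xi)=0$, so $f$ is holomorphic. Its imaginary part vanishes on both edges and at infinity, and therefore everywhere by the maximum principle. So $f$ is constant, and the constant is $0$. On the edge $t=t_0$ we have $f=|\xi|^2$, so $\xi$ vanishes there.

In a trivialization the equation has the form $\pd_s\xi+i\pd_t\xi+\Theta\xi=0$. Extending $\xi$ and $\Theta$ by zero across that edge gives a locally Lipschitz solution, with locally bounded $\Theta$, that vanishes on an open set. By the Carleman similarity principle \cite[Theorem 2.2]{FHS}, such a solution vanishes identically.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
A lift solves \eqref{base} and \eqref{fibre} with $\xi=0$. It has the same energy as $w$ because $\sigma^*\omega_X=\omega_A$. Conversely, let $(u,v)$ be a $\delta$-trajectory with $v=(a,\xi)$ in $W$. The limits of $v$ lie in $\tilde L$, so $|\xi|\to0$ at both ends. Lemma~\ref{vanish} gives $\xi=0$, and $(u,v)$ is the lift of its projection.

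Now \eqref{base} does not involve $\xi$, and \eqref{fibre} is linear in $\xi$. So at $\xi=0$ the linearized problem is a direct sum. The first summand acts on pairs of $W^{1,p}$ sections that agree along $t=1-\delta$, that is, on $W^{1,p}$ sections of $w^*TA$. It is the linearized operator $D_w$ of \eqref{floer}. The second summand is $D^\perp=\nabla_s+i\nabla_t$ with the boundary conditions in \eqref{fibre}.

The operator $D^\perp$ is Fredholm, as a summand of a Fredholm operator. Integration by parts identifies its cokernel with the kernel of $-\nabla_s+i\nabla_t$ under the same boundary conditions. Elements of either kernel are smooth and tend to zero at both ends, by elliptic regularity. Both kernels vanish by Lemma~\ref{vanish}, applied in the second case after $s\mapsto-s$. Thus $D^\perp$ is invertible, and $D_w\oplus D^\perp$ has the same kernel and cokernel as $D_w$.
\end{proof}

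\subsection{Confinement}

It remains to keep the thin strip inside the model.

\begin{proposition}\label{confine}
For all sufficiently small $\delta>0$, the thin strip of every $\delta$-trajectory of index at most $1$ lies in $W$.
\end{proposition}

The reason is that leaving $W$ costs a fixed amount of energy in one of the small squares $Q_\delta(s)=[s-\delta,s+\delta]\times[1-2\delta,1]$.

\begin{lemma}\label{escape}
There is $\hbar>0$, independent of $\delta$, with the following property. If a $\delta$-trajectory $(u,v)$ has energy less than $\hbar$ on $Q_\delta(s_0)$, then the path $v(s_0,\cdot)$ lies in $W$.
\end{lemma}

\begin{proof}
Apply (S1) with radius $\delta/2$ at each point of the path. For $t\ge1-\delta/2$, apply it to $v$, with boundary condition $\Lambda$. For $t\le1-\delta/2$, apply it to
$$
(s,r)\longmapsto\bigl(u(s,1-\delta-r),\,v(s,1-\delta+r)\bigr),\qquad0\le r\le\delta,
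$$
which is holomorphic for $(-\bar J)\oplus\hat J$ and has boundary condition $\Gamma$. For small $\hbar$ we obtain $|\pd_tv(s_0,t)|\le c_1\sqrt\hbar/\delta$, with $c_1$ independent of $\delta$ and $\hbar$. So $v(s_0,\cdot)$ is a path of length at most $c_1\sqrt\hbar$ from $C$ to $\Lambda$. Since $\Lambda$ is compact and $C$ is closed, all sufficiently short paths from $C$ to $\Lambda$ lie in the neighbourhood $W$ of $C\cap\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{confine}]
Suppose not. After translating and passing to a subsequence, we have $\delta_\nu\to0$ and $\delta_\nu$-trajectories $(u_\nu,v_\nu)$ of index at most $1$, with fixed limits $x^\pm$, such that $v_\nu(0,\cdot)$ does not lie in $W$. By Lemma~\ref{gap} their energies $E_\nu$ are bounded by some $E_*$. We will construct a broken trajectory in $A$ from $x^-$ to $x^+$ with less energy, passing to further subsequences as needed.

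\medskip\noindent
{\bf Step 1:} {\it Translates of the projections subconverge to trajectories.}

Let $Z_\nu\subset\R$ be the closed set of those $s$ for which $v_\nu(s,\cdot)$ does not lie in $W$. The projection $w_\nu$ of $(u_\nu,v_\nu)$ is defined and solves \eqref{floer} on the complement of $Z_\nu\times[1-\delta_\nu,1]$. Since $d\pi$ is bounded, its energy on any region is at most a fixed constant $c$ times that of $(u_\nu,v_\nu)$.

By Lemma~\ref{escape}, a subset of $Z_\nu$ with mutual distances greater than $2\delta_\nu$ has at most $E_*/\hbar$ elements. So $Z_\nu$ is covered by that many intervals of length $4\delta_\nu$. For any sequence $s_\nu$, each of these intervals shifted by $-s_\nu$ either shrinks to a point or goes to infinity along a subsequence. Hence (S2) applies, and $w_\nu(\cdot+s_\nu,\cdot)$ subconverges away from a finite set to a trajectory in $A$.

\medskip\noindent
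{\bf Step 2:} {\it Finitely many such limits form a chain from $x^-$ to $x^+$.}

Choose disjoint closed balls $O_x\subset A$ around the points $x\in\cI$. There is $\eps>0$ such that every solution of \eqref{floer} on $(-1,1)\times[0,1]$ with energy less than $c\,\eps$ maps $\{0\}\times[0,1]$ into one of them. This follows from (S2), since a sequence with energy tending to zero subconverges to a constant in $K\cap L$. We take $\eps\le\hbar$.

Call $s$ \emph{heavy} for $\nu$ if $(u_\nu,v_\nu)$ has energy at least $\eps$ on $[s-2,s+2]\times[0,1]$. By Lemma~\ref{escape}, $0$ is heavy. If $s$ is not heavy, the same lemma shows that $[s-1,s+1]$ misses $Z_\nu$, and so $w_\nu(s,\cdot)$ lies in some $O_x$.

Take a maximal set of heavy points that contains $0$ and has mutual distances greater than $4$. It has at most $E_*/\eps$ elements. Along a subsequence their number is constant, and each distance between consecutive points is bounded or tends to infinity. Keep one point from each cluster of points at bounded distance, choosing $0$ from its own cluster. We obtain $s^1_\nu<\dots<s^k_\nu$ with $s_\nu^{j+1}-s_\nu^j\to\infty$, and a constant $R$ such that the intervals $[s^j_\nu-R,s^j_\nu+R]$ contain all heavy points.

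On each of the $k+1$ complementary intervals, $w_\nu$ stays in a single ball by continuity. We may assume that the centres $y_0,\dots,y_k$ of these balls are independent of $\nu$. Then $y_0=x^-$ and $y_k=x^+$. Let $w^j$ be the limit of $w_\nu(\cdot+s^j_\nu,\cdot)$ given by Step~1. It lies in $O_{y_{j-1}}$ for $s<-R$ and in $O_{y_j}$ for $s>R$. So it is a trajectory, possibly constant, from $y_{j-1}$ to $y_j$.

\medskip\noindent
{\bf Step 3:} {\it The chain contradicts the index gap.}

For each $j$ take a compact subset of $\R\times[0,1)$ on which the convergence to $w^j$ is smooth. These sets can be chosen to carry all but an arbitrarily small part of $\sum_jE(w^j)$. For large $\nu$, their translates by $s^j_\nu$ lie in the region where $w_\nu=u_\nu$, and are disjoint from each other and from $Q_{\delta_\nu}(0)$. By Lemma~\ref{escape}, that square carries energy at least $\hbar$. Therefore
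$$
\sum_{j=1}^kE(w^j)\le\liminf_{\nu\to\infty}E_\nu-\hbar .
$$
Fix $\nu$ so large that $\sum_jE(w^j)<E_\nu$ and that every $w^j$ has a lift of width $\delta_\nu$. By Proposition~\ref{rigid}, the lifts form a broken $\delta_\nu$-trajectory from $x^-$ to $x^+$ of energy less than $E_\nu$. Its index is the sum of the indices of the $w^j$, which is at least $0$ because $J$ is regular. Lemma~\ref{gap} now says that $(u_\nu,v_\nu)$ has index at least $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moduli}]
Let $w$ be an annulus in $A$ with boundary on $(K,L)$. For small $\delta$ it has a lift $(u,v)$, defined as for strips, which unfolds to an annulus $z$ in $N$ of the same area. Trivialize $u^*TA$ and $v^*TX$ symplectically, and add the Maslov indices of the loops $TK$, $T\Gamma$ and $T\Lambda$, with their boundary orientations. The sum does not depend on the trivializations. If they come from trivializations of the $z_j^*TM_j$, then $T\Gamma$ is constant and the sum is $\mu(z)$. If they respect the splitting $TX=H\oplus H^\omega$ from the proof of Lemma~\ref{model}, then $u^*TA$ and $H\cong TA$ together contribute $\mu(w)$. The summand $H^\omega$ contributes $0$, because its boundary condition $F$ extends over the thin annulus and is transverse to the other boundary condition $V$. So $\mu(z)=\mu(w)$, and $(K,L)$ inherits (a) and (b).

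As explained in Section~\ref{sec:standard}, it follows that there are only finitely many trajectories of index at most $1$ in $A$, up to translation. For small $\delta$ they all have lifts. By Proposition~\ref{rigid}, the lifts are regular $\delta$-trajectories with the same indices and limits. By Propositions~\ref{confine} and \ref{rigid}, for small $\delta$ there are no other $\delta$-trajectories of index at most $1$. So the data $(\delta,J,\hat J)$ are regular, and $w\mapsto\tilde w$ is the required bijection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} N.~Bottman, \emph{Pseudoholomorphic quilts with figure eight singularity}, arXiv:1410.3834.

\bibitem{BW} N.~Bottman and K.~Wehrheim, \emph{Gromov compactness for squiggly strip shrinking in pseudoholomorphic quilts}, Selecta Math. \textbf{24} (2018); arXiv:1503.03486.

\bibitem{BW2} N.~Bottman and K.~Wehrheim, \emph{Adiabatic Fredholm theory}, arXiv:2412.01779.

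\bibitem{dSRS} V.~de Silva, J.~Robbin and D.~Salamon, \emph{Combinatorial Floer homology}, Mem. Amer. Math. Soc. \textbf{230} (2014); arXiv:1205.0533.

\bibitem{Fl} A.~Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. \textbf{28} (1988), 513--547.

\bibitem{Fl2} A.~Floer, \emph{A relative Morse index for the symplectic action}, Comm. Pure Appl. Math. \textbf{41} (1988), 393--407.

\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem{Fu} K.~Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, arXiv:1706.02131.

\bibitem{Ga} Y.~Gao, \emph{Wrapped Floer cohomology and Lagrangian correspondences}, arXiv:1703.04032.

\bibitem{LL} Y.~Lekili and M.~Lipyanskiy, \emph{Geometric composition in quilted Floer theory}, Adv. Math. \textbf{236} (2013), 1--23; corrigendum, Adv. Math. \textbf{308} (2017); arXiv:1003.4493.

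\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2004.

\bibitem{Oh} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. \textbf{46} (1993), 949--993; addendum, \textbf{48} (1995), 1299--1302.

\bibitem{Pe} T.~Perutz, \emph{Lagrangian matching invariants for fibred four-manifolds: I}, Geom. Topol. \textbf{11} (2007), 759--828.

\bibitem{Pe2} T.~Perutz, \emph{A symplectic Gysin sequence}, arXiv:0807.1863.

\bibitem{Se} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{SS} P.~Seidel and I.~Smith, \emph{A link invariant from the symplectic geometry of nilpotent slices}, Duke Math. J. \textbf{134} (2006), 453--514.

\bibitem{Weh} K.~Wehrheim, \emph{Floer field philosophy}, arXiv:1602.04908.

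\bibitem{WW} K.~Wehrheim and C.~Woodward, \emph{Floer cohomology and geometric composition of Lagrangian correspondences}, Adv. Math. \textbf{230} (2012), 177--228; arXiv:0905.1368.

\bibitem{WWf} K.~Wehrheim and C.~Woodward, \emph{Functoriality for Lagrangian correspondences in Floer theory}, Quantum Topol. \textbf{1} (2010), 129--170.

\bibitem{WWg} K.~Wehrheim and C.~Woodward, \emph{Quilted Floer cohomology}, Geom. Topol. \textbf{14} (2010), 833--902.

\bibitem{WWc} K.~Wehrheim and C.~Woodward, \emph{Quilted Floer trajectories with constant components}, Geom. Topol. \textbf{16} (2012), 127--154.

\bibitem{WWq} K.~Wehrheim and C.~Woodward, \emph{Pseudoholomorphic quilts}, J. Symplectic Geom. \textbf{13} (2015); arXiv:0905.1369.

\bibitem{We} A.~Weinstein, \emph{The symplectic ``category''}, Lecture Notes in Math. \textbf{905}, Springer, 1982, 45--51.

\end{thebibliography}

\end{document}
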